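# Inverse Approximation Theory of Tensor Trains: Functions Compressible on Independent Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the question "*which functions can be approximated efficiently by quantized tensor trains (TTs)?*" Many sufficient conditions are known. In the opposite direction, Ali and Nouy showed that fast TT approximation implies no classical smoothness.

We prove an inverse theorem for all functions whose compressibility does not depend on the choice of grid. Suppose a univariate function of unit norm is within $\varepsilon$ in $L^2$ of a TT with $n$ parameters on each of two independent grids, for instance in bases $2$ and $3$, or in base $2$ on intervals of lengths $1$ and $\sqrt2$. Then it is within $C\varepsilon+e^{-n}$ of a sum of $\exp((\log n)^{O(1)})$ complex exponentials, each restricted to an interval. No smoothness or self-similarity is assumed, and no polynomial bound holds. In dimension $D$ the same conclusion follows from $D+1$ grids.

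As a consequence, we identify the functions that TTs approximate at a quasi-exponential, or quasi-algebraic, rate on every grid. Every other function attains such a rate only for a null set of box shapes.

## 1. Introduction

This paper concerns the approximation of functions on $\Omega=[0,1)^D$ by tensor trains in the digits of their arguments. We work in the framework of Ali and Nouy [3, 4] and ask what a fast rate of convergence forces on the target function.

### 1.1. Previous Work

Quantized TTs were introduced by Oseledets [21] and Khoromskij [13]. Exponentials, polynomials and indicators of intervals have bounded TT ranks. Convergence proofs usually expand the target in such functions, as in the exponential convergence result for elliptic problems in [12]. Ali and Nouy proved that Besov spaces embed into TT approximation spaces. Lindsey [16] obtained finer rank bounds by multiscale interpolation, and pointed out that it is not understood which functions are compressible.

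All of these are direct theorems. In the inverse direction, [3, 4] show that TT approximation spaces embed in no Besov space; smoothness is recovered in [3] only by restricting the depth of the network. The dependence of the spaces on the base and on the local approximation space is left open in [4, Section 6].

The model for our result comes from automata theory. By Cobham's theorem [8], a sequence that is automatic in two multiplicatively independent bases is eventually periodic. There are versions for regular sequences [5] and self-similar sets [1], a density version [6], and quantitative versions [20]. The comparison of nearby powers of the two bases, which we also use, is central to Krebs's proof [15]. In these results one transition rule is applied to every digit. A TT has unrelated real or complex cores at different digits, has growing ranks, and only approximates its target.

### 1.2. Approximation Classes and the Choice of Grid

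To tensorize a function one chooses a box containing $\Omega$ and a base. A Cantor function can be highly compressible because it is aligned with these choices. In contrast, a *windowed wave*
$$\mathbf 1_Q(x)\,e^{2\pi i\xi\cdot x},\qquad Q\text{ an axis-parallel box},$$
has ranks at most $3^D$ for every choice. Windowed waves form a time-frequency dictionary of the kind used by Mallat and Zhang [17].

If a problem has no preferred base or box length, the relevant part of a TT approximation class is the part that survives a change of grid. We show that windowed waves account for all of it, up to a quasi-polynomial change of complexity.

### 1.3. Main Results and Outline

Write $E(f,\Phi_n)=\inf_{\varphi\in\Phi_n}\|f-\varphi\|_{L^2}$. Let $\Phi_n^{\mathfrak g}$ be the TTs with $n$ parameters on a grid $\mathfrak g$, and $\mathcal W_N$ the sums of $N$ windowed waves.

- **Inverse estimate** (Theorem 5.4). Let $\mathfrak g^\nu$ be obtained from $\mathfrak g^0$ by an independent change of the base, or of the side length, in coordinate $\nu$. For every $f$ with $\|f\|_{L^2}\le1$,
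$$E(f,\mathcal W_N)\le C\sum_{\nu=0}^D E(f,\Phi_n^{\mathfrak g^\nu})+e^{-n},\qquad N=\lceil\exp(C\log^{128}n)\rceil .$$

- **Characterization** (Theorem 5.5). Quasi-exponential convergence on these $D+1$ grids, on all grids, and with windowed waves are equivalent. The same is true for quasi-algebraic convergence.

- **Zero-one law** (Corollary 5.6). Such a rate holds either for all box shapes or for almost none.

- **Lower bound** (Theorem 5.8). The exponent $128$ cannot be replaced by any number below $2$. In particular, $N$ cannot be polynomial in $n$.

**Outline.** Sections 2 and 3 define the grids and the approximation tools. Section 4 shows that a function of low rank on two independent grids must concentrate in space or in frequency. Section 5 iterates this dichotomy and proves the main results, which are discussed in Section 6. Appendix A states the classical results we use, and Appendix B proves a sumset estimate.

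## 2. Tensorization

Functions are complex-valued and extended by zero to $\mathbb R^D$, and $\|\cdot\|$ is the $L^2$ norm. For real targets one takes real parts, which at most doubles ranks and numbers of terms. We put $\mathbf e(t)=e^{2\pi it}$. Constants $c,C>0$ depend only on $D$ and the grids, and may change from line to line.

### 2.1. Grids and Tensor Trains

**Definition 2.1 (Grid).** A *grid* is a family $\mathfrak g=(b_\nu,\vartheta_\nu)_{\nu=1}^D$ of integers $b_\nu\ge2$ and reals $\vartheta_\nu\ge1$. A point of the box $\prod_\nu[0,\vartheta_\nu)$ has digits $i_\nu^k\in\{0,\dots,b_\nu-1\}$ given by
$$x_\nu=\vartheta_\nu\sum_{k\ge1}i_\nu^kb_\nu^{-k}.$$
The *depth* of $i_\nu^k$ is $k\log b_\nu$. We list the digits as $i_1,i_2,\dots$ by increasing depth, breaking ties by $\nu$.

**Definition 2.2 (TT Functions).** The set $\Phi_n^{\mathfrak g}$ consists of $0$ and of the functions that vanish outside the box and, inside it, equal a matrix product $U_1(i_1)\cdots U_d(i_d)$ whose cores have at most $n$ entries in total.

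For $b_\nu=b$ and $\vartheta_\nu=1$ this is the tool $\Phi^{\mathcal F}$ of [4], with its resolution-wise ordering and local degree zero, up to a constant factor in $n$.

A mesh $\mathbf h\in(0,\infty)^D$ divides $\mathbb R^D$ into cells $\prod_\nu[j_\nu h_\nu,(j_\nu+1)h_\nu)$. The *pieces* of a function $F$ are its restrictions to the cells, translated to the origin. Let $\operatorname{rk}_{\mathbf h}F$ be the dimension of their span. The mesh of $\mathfrak g$ at depth $u\ge0$ is
$$h_\nu(u)=\vartheta_\nu b_\nu^{-\lfloor u/\log b_\nu\rfloor},\qquad e^{-u}\le h_\nu(u)\le Ce^{-u}.$$
Cutting a TT after the digits of depth at most $u$ gives
$$\operatorname{rk}_{\mathbf h(u)}\varphi\le n\qquad(\varphi\in\Phi_n^{\mathfrak g},\ u\ge0).\tag{2.1}$$
Moreover, $\varphi$ is constant on the cells of a mesh with sides at least $e^{-Cn}$.

Nothing is lost by using local degree zero.

**Lemma 2.3 (Local Spaces).** *Let $S\subset L^2([0,1))$ be finite-dimensional, closed under $b$-adic dilation, and contain the constants. Let $\varphi$ be a TT of [4] with local space $S$ and $n$ parameters. Then $E(\varphi,\Phi^{\mathfrak g}_{C_Sn})\le e^{-n}\|\varphi\|$ for the grid $b_\nu=b$, $\vartheta_\nu=1$. Hence the spaces $\mathcal F_q^\alpha(L^2)$ of [4] are the same for all such $S$.*

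*Proof.* Let $\Pi_k$ average over the cells of side $b^{-k}$, and let $\delta_k$ be the norm of $\mathrm{Id}-\Pi_k$ on $S^{\otimes D}$. Then $\delta_k\to0$. For $g\in S^{\otimes D}$ the pieces of $g-\Pi_kg$, rescaled, lie in $S^{\otimes D}$. Thus $\delta_{k+l}\le\delta_k\delta_l$, and $\delta_k\le e^{-n}$ for some $k\le C_Sn$. If $\varphi$ has level $L$, then $\Pi_{L+k}\varphi$ is obtained by replacing its last $D$ cores by $kD$ cores of bounded ranks. ∎

### 2.2. Independent Grids

**Definition 2.4 (Independence).** Two grids are *independent in direction $\nu$* if they agree in all other coordinates and one of the following holds.

- (I) $\vartheta_\nu=\vartheta'_\nu$, and $\log b_\nu/\log b'_\nu$ is irrational.
- (II) $b_\nu=b'_\nu$, and $\vartheta_\nu/\vartheta'_\nu$ is irrational and not a Liouville number.

Condition (II) holds for every algebraic irrational ratio and for almost every ratio.

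Fix grids $\mathfrak g,\mathfrak g'$ independent in direction $1$, and put $\theta_u=h_1(u)/h_1'(u)$. Call an integer $s\ge1$ *admissible at $u$* if there is a reduced fraction $p/q$ with
$$|\theta_u-p/q|\le q^{-2},\qquad\lfloor\log q\rfloor=s.\tag{2.2}$$

**Lemma 2.5 (Admissible Lengths).** *There is $C_0\ge1$ with the following property. If $U\ge2$, $B\ge C_0\log U$, $u\le U$ and $1\le t\le u/B$, then some $s\in[t,Bt]$ is admissible at $u$.*

*Proof.* In case (I), $\theta_u=(b_1')^jb_1^{-i}\asymp1$ with $i,j\asymp u$. The vectors of prime exponents of $b_1$ and $b_1'$ are linearly independent, so the reduced denominator of $\theta_u$ is at least $e^{cu}$. By (A1),
$$|\theta_u-p/q|\ge(2q)^{-C\log U}\quad\text{whenever }p/q\ne\theta_u .$$
In case (II), $\theta_u$ is a fixed irrational number satisfying the same inequality.

Let $p_k/q_k$ be the first continued fraction convergent with $q_k\ge e^{\lceil t\rceil}$. It exists because $cu\ge2t$ when $C_0$ is large. Then
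$$q_k\le|q_{k-1}\theta_u-p_{k-1}|^{-1}\le(2e^{t+1})^{C\log U}\le e^{Bt}.\qquad∎$$

## 3. Approximation Classes

**Definition 3.1 (Windowed Waves).** The set $\mathcal W_N$ consists of the functions
$$g(x)=\sum_{k=1}^Nc_k\mathbf 1_{Q_k}(x)\,\mathbf e(\xi_k\cdot x),\qquad |c_k|\le e^N,\quad|\xi_k|_\infty\le e^N,$$
where the $Q_k\subset\Omega$ are axis-parallel boxes.

In one variable, all but two pieces of $\mathbf 1_Q\mathbf e(\xi\,\cdot)$ are multiples of the same exponential. Hence
$$\operatorname{rk}_{\mathbf h}g\le3^DN\quad\text{for every mesh }\mathbf h.\tag{3.1}$$

**Lemma 3.2 (Direct Estimate).** *For every grid $\mathfrak g$ and every $f\in L^2(\Omega)$,*
$$E(f,\Phi^{\mathfrak g}_{CN^3})\le E(f,\mathcal W_N)+e^{-N}.$$

*Proof.* On each cell of mesh $\mathbf h(u)$, replace $g\in\mathcal W_N$ by its value at the lower corner. The error is at most $CN(e^{2N-u}+e^{N-u/2})$, which is at most $e^{-N}$ for some $u\le CN$. The sampled function depends on $O(N)$ digits. Every cut of the train splits the digits of each coordinate into an initial and a final segment. The argument for (3.1) therefore bounds all its TT ranks by $3^DN$. ∎

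**Definition 3.3 (Quasi-Exponential and Quasi-Algebraic Classes).** For a tool $\Phi=(\Phi_n)$, let $n(f,\varepsilon)$ be the least $n\ge2$ with $E(f,\Phi_n)\le\varepsilon$. Define
$$\mathcal E(\Phi)=\{f\in L^2(\Omega):\ \log n(f,\varepsilon)\le(\log\log\varepsilon^{-1})^{O(1)}\text{ as }\varepsilon\to0\},$$
$$\mathcal Q(\Phi)=\{f\in L^2(\Omega):\ \log n(f,\varepsilon)\le(\log\varepsilon^{-1})^{O(1)}\text{ as }\varepsilon\to0\}.$$

The class $\mathcal E(\Phi)$ contains every $f$ with $E(f,\Phi_n)=O(e^{-n^\gamma})$ for some $\gamma>0$, which is the usual meaning of exponential convergence for TTs. The class $\mathcal Q(\Phi)$ contains every $f$ with an algebraic rate. On the grids of [4] it contains all the spaces $\mathcal F_q^\alpha(L^2)$, and also their sparse counterparts $\mathcal S_q^\alpha(L^2)\subset\mathcal F_q^{\alpha/2}(L^2)$.

## 4. Rigidity

In this section $\mathfrak g,\mathfrak g'$ are independent in direction $1$. The numbers $U,B$ are as in Lemma 2.5, and $\kappa\ge B$ exceeds a sufficiently large constant. In particular $U\le e^\kappa$. All depths are integers.

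We write $[x\pm r]=[x-r,x+r]$. Let $\mathcal N(Y,r)$ be the least number of intervals of length $r$ that cover $Y$.

### 4.1. Regular Sets

A set $J\subset\mathbb Z$ is *$(\rho,M)$-regular* if $\mathcal N(J\cap I,r)\le M(|I|/r)^\rho$ for all intervals $I$ and all $1\le r\le|I|$. This property passes to subsets.

**Lemma 4.1 (Sumset Growth).** *Let $0<\rho<1$, $M\ge e$ and $\Delta\ge1$. Let $J\subset\{0,\dots,q-1\}$ be $(\rho,M)$-regular, with $|J|\ge e^{-\Delta}q^\rho$ and $|J+J|\le e^\Delta q^\rho$. Then, with an absolute constant $C$,*
$$\rho(1-\rho)\log q\le C\log(2/\rho)\,\Delta\log M .$$

Estimates of this type go back to Dyatlov and Zahl [9] and Cladek and Tao [7]. The latter also report a nearly logarithmic dependence on $M$ due to Murphy. For sumsets of Ahlfors–David regular sets, the logarithmic dependence was proved by Tyrrell [24]. We need one-sided regularity and uniformity as $\rho\to0$ or $\rho\to1$, so we give a proof in Appendix B.

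### 4.2. Measures

Low rank at a mesh makes the cell index and the position inside the cell nearly independent. We say that a probability measure $\mu$ on $\mathbb R$ is *dominated at $h$* if it has a density satisfying
$$\frac{d\mu}{dx}(jh+y)\le e^{2\kappa}\alpha_j\beta(y),\qquad j\in\mathbb Z,\ 0\le y<h,$$
for some probability vector $\alpha$ and probability density $\beta$.

The next result says that a measure dominated on both grids cannot be spread out at the coarsest scale and thin at the finest.

**Proposition 4.2 (Spread Measures Are Not Thin).** *Let $0\le u_1<u_2\le U$ and $\ell=u_2-u_1\ge\kappa^{24}$. Let $s_1,s_2\le\ell/4$ be positive integers, with $s_1$ admissible at $u_1$. No probability measure $\mu$ has all of the following properties.*

1. *It is dominated at $h_1(u)$ and at $h_1'(u)$ for every $u\in[u_1,u_2]$.*
2. *It is carried by an interval of length $e^{s_1-u_1}$, and $\mu[x\pm e^{-u_1}]\le e^{-\kappa^{24}}$ for all $x$.*
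3. *It is carried by a set $X$ with $\mathcal N(X\cap[x\pm e^{s_2-u_2}],e^{-u_2})\le e^{s_2-\kappa^{24}}$ for all $x$.*

*Proof.* Suppose $\mu$ exists. For $x$ in its support and $v\in[u_1-s_1,u_2]$, put
$$\iota(v)=\iota_x(v)=-\log\mu[x\pm e^{-v}].$$
We show that $\iota$ is nearly convex, find a long window on which its slope is nearly constant, and contradict Lemma 4.1 there.

*Step 1: typical points.* For a finite measure $\alpha$ and a Borel set $Y$,
$$\int_Y\frac{\alpha[x\pm R]}{\mu[x\pm r]}\,d\mu(x)\le\alpha(\mathbb R)\,\sup_y\mathcal N(Y\cap[y\pm R],r).\tag{4.1}$$
This follows from Fubini's theorem, because $\int_I d\mu(x)/\mu[x\pm r]\le1$ for every interval $I$ of length $r$.

Apply (4.1) with $\alpha=\mu$, and with the measures $\sum_j\alpha_j\delta_{jh}$ from property 1. Use Markov's inequality with factor $e^{3\kappa}$ and a union bound over $O(e^{2\kappa})$ choices of depths. Outside a set of measure $O(e^{-\kappa})$ we obtain:

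- (a) $0\le\iota(v')-\iota(v)\le v'-v+C\kappa$ whenever $v\le v'$.
- (b) $\sum_{|jh-x|\le2h}\alpha_j\le e^{C\kappa-\iota(u)}$ for $u\in[u_1,u_2]$ and $h\in\{h_1(u),h_1'(u)\}$.
- (c) $\iota(u_2)-\iota(u_2-s_2)\le s_2-\kappa^{24}+C\kappa$.

Statement (c) uses property 3. Call these points *typical*. Regard $\beta$ as a measure on $\mathbb R/h\mathbb Z$. Domination and (b) give, at a typical point,
$$\beta\big([x\pm e^{-u-s}]\bmod h\big)\ge e^{\iota(u)-\iota(u+s)-C\kappa}.\tag{4.2}$$

*Step 2: comparison of the grids.* Let $s$ be admissible at $u\in[u_1,u_2]$, with fraction $p/q$ and with $u\pm s\in[u_1-s_1,u_2]$. Write $h=h_1(u)$ and $h'=h_1'(u)$. Let $Y$ be a set of typical points with $\mu(Y)\ge e^{-6\kappa}$, on which
$$\iota(u+s)-\iota(u-s)\ge A,\qquad\iota(u+s)-\iota(u)\le a .$$
By (4.1), some block $I=[j_0h,(j_0+q)h)$ satisfies $\mathcal N(Y\cap I,e^{-u-s})\ge e^{A-C\kappa}$.

To a point $x=(j_0+j)h+y\in Y\cap I$, with $0\le y<h$, associate the pair
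$$(j,k),\qquad k=\lfloor qy/h'\rfloor\bmod q.$$
A pair confines $x$ to $O(1)$ intervals of length $e^{-u-s}$. So the set $\mathcal P$ of pairs satisfies
$$|\mathcal P|\ge e^{A-C\kappa}.\tag{4.3}$$

By (4.2) and a packing argument, both $Y\bmod h$ and $Y\bmod h'$ are covered by $e^{a+C\kappa}$ arcs of length $e^{-u-s}$. By (2.2),
$$q(x-j_0h)/h'\equiv pj+k+O(1)\pmod q.$$
Consequently,
$$k\text{ and }pj+k\text{ each take at most }e^{a+C\kappa}\text{ values modulo }q\text{ on }\mathcal P.\tag{4.4}$$
These two residues determine $(j,k)$, since $p$ is invertible modulo $q$. Therefore $A\le2a+C\kappa$.

*Step 3: approximate convexity.* For each pair $(u,s)$ as in Step 2, partition the typical points according to the integer parts of $\iota(u)-\iota(u-s)$ and $\iota(u+s)-\iota(u)$. By (a), this gives $O(e^{4\kappa})$ sets in all. Discard those of measure less than $e^{-6\kappa}$. The remaining points have measure at least $1/2$, and by Step 2 they satisfy
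$$\iota(u+s)-2\iota(u)+\iota(u-s)\ge-C\kappa\tag{4.5}$$
for all these $(u,s)$.

Fix such a point and depths $v_0<v_1$ in $[u_1,u_2]$. Let $L$ be the affine function agreeing with $\iota$ at $v_0$ and $v_1$. Put
$$\omega(v)=\log(1+v-v_0)+\log(1+v_1-v)\in[0,3\kappa].$$
Let $v\in[v_0,v_1]$ maximize $\iota-L-\kappa^4\omega$, and let $d$ be its distance to the nearer endpoint.

If $d\ge B$, Lemma 2.5 gives a length $s\in[d/B,d]$ admissible at $v$. Then
$$2\omega(v)-\omega(v+s)-\omega(v-s)\ge\frac{s^2}{(1+d)^2}\ge\frac1{4\kappa^2}.$$
Together with (4.5), this contradicts maximality. So $d<B$, and (a) bounds the maximum by $C\kappa$.

It follows that $\iota\le L+\kappa^6$ on $[v_0,v_1]$. Hence the greatest convex minorant $\phi$ of $\iota$ on $[u_1,u_2]$ satisfies
$$\phi\le\iota\le\phi+\kappa^6.\tag{4.6}$$

*Step 4: a window of nearly constant slope.* Property 2 gives $\iota(u_1-s_1)=0$ and $\iota(u_1)\ge\kappa^{24}$. By (4.5), (4.6) and (c),
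$$\phi(u_1+s_1)-\phi(u_1)\ge\tfrac12\kappa^{24},\qquad\phi(u_2)-\phi(u_2-s_2)\le s_2-\tfrac12\kappa^{24}.$$
On the middle half of $[u_1,u_2]$, convexity now yields
$$\kappa^{24}/\ell\le\phi'\le1-\kappa^{24}/\ell .$$
There the function $\log(\phi'/(1-\phi'))$ is nondecreasing, with values in $[-\kappa,\kappa]$.

The middle half contains $\lceil\kappa^9\rceil$ disjoint intervals of radius $\ell/(10\kappa^9)$ with integer centres. On one of them, with centre $u$, this function increases by at most $2\kappa^{-8}$. By Lemma 2.5, choose $s$ admissible at $u$ with
$$\ell/(10\kappa^{10})\le s\le\ell/(10\kappa^9).$$
Let $\rho$ be the largest slope of $\phi$ on $[u\pm s]$, rounded up to a multiple of $1/\ell$. Put $\bar\rho=\rho(1-\rho)$. Then
$$\bar\rho s\ge\kappa^{14}/40,\qquad\rho\ge e^{-\kappa},\tag{4.7}$$
and all slopes on $[u\pm s]$ lie in $[\rho-C\kappa^{-8}\bar\rho-1/\ell,\ \rho]$.

The triple $(u,s,\rho)$ takes $O(e^{3\kappa})$ values as the point varies. It is therefore constant on a set $Y$ with $\mu(Y)\ge e^{-6\kappa}$. Put $\Delta=\kappa^{-8}\bar\rho s+\kappa^6$. On $Y$ we have $\iota(u+s)-\iota(u-s)\ge2\rho s-C\Delta$, and
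$$\iota(v')-\iota(v)\le\rho(v'-v)+\kappa^6\qquad(u-s\le v\le v'\le u+s).\tag{4.8}$$

*Step 5: contradiction.* Apply Step 2 to $Y$, with $A=2\rho s-C\Delta$ and $a=\rho s+\kappa^6$. Let $J$ be the set of first coordinates of $\mathcal P$.

We check that $J$ is regular. Let $v<v'$ be as in (4.8). Take $m$ points of $Y$ in an interval of length $e^{-v}/2$, more than $2e^{-v'}$ apart. Their neighbourhoods of radius $e^{-v'}$ are disjoint, and the union lies within $e^{-v}$ of each of the points. By (4.8), each neighbourhood carries a fraction at least $e^{-\rho(v'-v)-\kappa^6}$ of the union. Thus $m\le e^{\rho(v'-v)+\kappa^6}$. It follows that $J$ is $(\rho,M)$-regular with $M=Ce^{\kappa^6}$. In particular $|J|\le2Mq^\rho$.

By (4.3) and (4.4), the Balog–Szemerédi–Gowers theorem (A2) applies in $\mathbb Z/q\mathbb Z$ to the pairs $(pj,k)$. Multiplication by $p$ is an automorphism, and reduction modulo $q$ is at most two-to-one on $J+J$. We obtain $J'\subset J$ with
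$$|J'|\ge e^{-C\Delta}q^\rho,\qquad|J'+J'|\le e^{C\Delta}q^\rho .$$
Lemma 4.1 gives
$$\bar\rho s\le C\kappa^7\Delta=C\kappa^{-1}\bar\rho s+C\kappa^{13}.$$
For large $\kappa$ this contradicts (4.7). ∎

### 4.3. Functions

We regard $F\in L^2(\mathbb R^D)$ as a function of $x=x_1$, and write $|F(x)|$ for its $L^2$ norm in the remaining variables. Support, translation, the Fourier transform $\widehat F$ and the spectrum all refer to $x_1$.

**Proposition 4.3 (Concentration in Space or Frequency).** *There is a constant $\eta>0$ with the following property. Let $K=\kappa^{25}$, let $u_1,u_2,\ell$ be as in Proposition 4.2, and let $1\le t_i\le\min\{u_i/B,\ell/(4B)\}$ for $i=1,2$. Let $\|F\|=1$ and $\|F-F'\|\le\eta$. Assume the following.*

1. *$F$ is within $e^{-K}$ of a function supported in an interval of length $e^{t_1-u_1}$, and within $e^{-K}$ of a function with spectrum in an interval of length $e^{u_2+t_2}$.*
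2. *For each $u\in[u_1,u_2]$ there are $G_u,G_u'$ within $e^{-K}$ of $F,F'$ respectively, with $\operatorname{rk}_{\mathbf h(u)}G_u\le e^\kappa$ and $\operatorname{rk}_{\mathbf h'(u)}G'_u\le e^\kappa$.*

*Then $\int_I|F|^2\ge e^{-K}$ for some interval $I$ of length $e^{-u_1}$, or $\int_\Lambda|\widehat F|^2\ge e^{-K}$ for some interval $\Lambda$ of length $e^{u_2}$.*

*Proof.* Suppose both conclusions fail. Choose $s_i\in[t_i,Bt_i]$ admissible at $u_i$, and let $p/q$ be the fraction belonging to $s_2$. Write $h=h_1(u_2)$, $h'=h'_1(u_2)$, $G=G_{u_2}$ and $G'=G'_{u_2}$.

*Step 1: the pieces have small Fourier transforms.* Let $G_Q$ be the piece of $G$ on a cell $Q$ of mesh $\mathbf h(u_2)$. We claim that for every $\xi$,
$$\sum_Q|\widehat{G_Q}(\xi)|^2=\sum_j\Big|\int_{jh}^{(j+1)h}G(x)\mathbf e(-\xi x)\,dx\Big|^2\le Che^{-K/2}.\tag{4.9}$$
Put $R=e^{K/2}$ and split $G\,\mathbf e(-\xi\,\cdot)$ at the frequencies $\pm R/h$. The low-frequency part has squared norm at most $CRe^{-K}$, so it contributes at most $ChRe^{-K}$. The high-frequency part is a derivative $\Psi'$ with $\|\Psi\|\le Ch/R$. It contributes at most
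$$4\sum_j|\Psi(jh)|^2\le4h^{-1}\|\Psi\|^2+8\|\Psi\|\|\Psi'\|\le Ch/R .$$
This proves (4.9).

Take a singular value decomposition $G_Q=\sum_i\sigma_ia_i(Q)v_i$, with at most $e^\kappa$ terms. Delete the terms with $\sigma_i^2<\eta^2e^{-\kappa}$, and call the resulting function $G^0$. Then $\|G-G^0\|\le\eta$. The left side of (4.9) equals $\sum_i\sigma_i^2|\widehat v_i(\xi)|^2$, so each remaining $v_i$ satisfies
$$\sup_\xi|\widehat v_i(\xi)|^2\le C\eta^{-2}he^{\kappa-K/2}.$$

Fix an integer $w=O(1)$ with $wh'\ge h'+2h$. A *long piece* of $G'$ is its restriction to $w$ consecutive cells of mesh $\mathbf h'(u_2)$ in direction $1$, translated to the origin. The long pieces span a space of dimension at most $we^\kappa$. Let $(v'_k)$ be an orthonormal basis of it. Summing over the remaining $v_i$, put
$$\Theta(y)=\sum_{i,k}|\langle v_i(\cdot-y),v'_k\rangle|^2 .$$
Plancherel's theorem gives
$$\int_{\mathbb R}\Theta\le C\eta^{-2}he^{3\kappa-K/2}.\tag{4.10}$$

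*Step 2: most of the mass lies on a thin set.* Put $z_0=\eta h/q$. Since $e^{u_2+t_2}\le Cq/h$, assumption 1 provides unimodular numbers $c_z$ with $\|c_zF(\cdot+z)-F\|\le C\eta$ for $0\le z\le z_0$. Hence
$$\|c_zG'(\cdot+z)-G^0\|\le C\eta .$$
Let $\epsilon_Q^2$ be the squared norm of this difference on $Q$, averaged over $z\in[0,z_0]$.

The two grids agree in the other directions. For a cell $Q=[jh,(j+1)h)\times Q'$, write $jh=j'h'+y_j$ with $0\le y_j<h'$. Let $P_Q$ be the long piece of $G'$ on $[j'h',(j'+w)h')\times Q'$. Then $\sum_Q\epsilon_Q^2\le C\eta^2$ and $\sum_Q\|P_Q\|^2\le C$.

Call $Q$ *good* if
$$G_Q^0\ne0,\qquad\epsilon_Q^2\le\tfrac18\|G_Q^0\|^2,\qquad\|P_Q\|^2\le e^\kappa\|G_Q^0\|^2 .$$
Call $j$ good if some cell with first index $j$ is good. The other cells carry at most $C\eta^2+Ce^{-\kappa}$ of $\|G^0\|^2$. The same bound, with a larger $C$, then holds for $F$.

If $Q$ is good, Markov's inequality shows that for at least half of the $z\in[0,z_0]$,
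$$|\langle G_Q^0(\cdot-y_j-z),P_Q\rangle|\ge\tfrac12\|G_Q^0\|^2 .$$
For these $z$, Cauchy–Schwarz gives $\Theta(y_j+z)\ge e^{-\kappa}/4$.

By (2.2), the intervals $[y_j,y_j+z_0]$ have bounded overlap as $j$ runs over $q$ consecutive integers. Comparing with (4.10), at most
$$C\eta^{-3}qe^{4\kappa-K/2}\tag{4.11}$$
of any $q$ consecutive integers are good.

*Step 3: construction of a measure.* Let $X$ be the set of $x$ in the spatial interval of assumption 1 for which $\lfloor x/h\rfloor$ is good and
$$|F|\le2|F'|,\qquad|F|\le2|G_u|,\qquad|F'|\le2|G'_u|\quad\text{for all }u\in[u_1,u_2].$$
Where $|F|>2|F'|$ we have $|F|\le2|F-F'|$, and the other two conditions are treated in the same way. Thus
$$\int_{X^c}|F|^2\le C\eta^2+Ce^{-\kappa}+Ce^{\kappa-2K}.$$
Fix $\eta$ so small that this is at most $1/2$ for large $\kappa$. Let $\mu$ be the probability measure proportional to $\mathbf 1_X|F|^2dx$.

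Suppose the pieces of a function $H$, at a mesh with first side $h$, have an orthonormal basis $(g_i)$. Then
$$|H(jh+y)|^2\le\Big(\int_{jh}^{(j+1)h}|H|^2\Big)\sum_i|g_i(y)|^2 .$$
Applied to $G_u$ and $G_u'$, this gives property 1 of Proposition 4.2. Property 2 holds because the first conclusion fails, and property 3 follows from (4.11). This is impossible. ∎

## 5. Inverse Embeddings

Proposition 4.3 captures only a small fraction of the mass. To reach accuracy $e^{-n}$ we remove that fraction and repeat. The removal must be done so that the ranks do not grow with the number of intervals removed.

In Sections 5.1 and 5.2, $n$ is large. A quantity is *negligible* if it is at most $e^{-n^2+O(n)}$. For operators this refers to the operator norm. All errors so described are sums of $e^{O(n)}$ terms obeying such a bound uniformly.

### 5.1. Masks

Fix a nondecreasing Gevrey function $\chi$ with
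$$\chi=0\text{ on }(-\infty,-\tfrac14],\qquad\chi(x)^2+\chi(-x)^2=1,\qquad\|\chi^{(k)}\|_\infty\le C^kk!^2 .$$
Let $Z$ be a union of cells $[j\lambda,(j+1)\lambda)$. Define $m_Z$ to be $\mathbf 1_Z$, except within $\lambda/4$ of a boundary point $z$ of $Z$, where the jump is replaced by $\chi(\pm(x-z)/\lambda)$. For every partition of $\mathbb R$ into such sets,
$$\sum_Zm_Z^2=1.\tag{5.1}$$
The *space mask* $\mathsf M_Z$ multiplies $F$ by $m_Z$. The *frequency mask* $\widehat{\mathsf M}_Z$ multiplies $\widehat F$ by $m_Z$. We call $\lambda$ their mesh.

**Lemma 5.1 (Locality and Ranks).** *Each of the following holds after a negligible change of the operator.*

1. *A space mask of mesh $\lambda$ enlarges spectra by a distance at most $n^5/\lambda$. A frequency mask of mesh $\lambda$ enlarges supports by a distance at most $n^5/\lambda$.*
2. *A space mask of mesh at least $e^{-u}$, or a frequency mask of mesh at least $e^u$, multiplies $\operatorname{rk}_{\mathbf h(u)}$ by at most $n^6$. The same is true for $\mathbf h'(u)$.*

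*Proof.* Apply (A4) with $k=n^2$. It shows that $m_Z$ is uniformly within $e^{-n^2}$ of a function with spectrum in $[-n^5/\lambda,n^5/\lambda]$. This gives statement 1.

For a space mask, replace this function on each cell by its Taylor polynomial of degree $n^6-1$. By Bernstein's inequality the error is negligible. The new pieces lie in the span of the old ones multiplied by $n^6$ monomials.

The modified frequency mask commutes with translations and spreads a piece over at most $2n^5+1$ cells. So it multiplies the rank by at most this number. ∎

A *Gaussian of size $\sigma\ge1$* is a function $ce^{-\pi\alpha(x-y)^2}\mathbf e(\xi x)$ with $\alpha>0$ and
$$|c|,\ \alpha,\ \alpha^{-1},\ |y|,\ |\xi|\le e^\sigma .$$
The Fourier transform of such a function, and the product of two of them, are Gaussians of size $2\sigma$.

**Lemma 5.2 (Gaussian Expansion).** *Let $\psi$ be supported in $[y\pm\lambda/2]$ and satisfy $\|\psi^{(k)}\|_\infty\le(R/\lambda)^kk!^2$ for all $k\ge0$. Assume $1\le R\le e^{O(n)}$ and $\lambda\le e^{O(n)}$. Then $\psi$ differs negligibly, in $L^\infty$ and in $L^2$, from*
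$$e^{-\pi(x-y)^2/\lambda^2}\sum_{|j|\le Rn^6}c_j(\psi)\,\mathbf e\big(jx/(n\lambda)\big),$$
*where the $c_j$ are linear in $\psi$ and $|c_j(\psi)|\le C\|\psi\|_\infty$.*

*Proof.* Periodize $\psi(x)e^{\pi(x-y)^2/\lambda^2}$ with period $n\lambda$, and let $c_j$ be its Fourier coefficients. Integration by parts gives $|c_j|\le C(CRnk^2/|j|)^k$. With $k=n^2$, the tail $|j|>Rn^6$ is negligible. After multiplication by the Gaussian, the other periodic copies are negligible as well. ∎

### 5.2. Decomposition in One Direction

**Proposition 5.3 (One Direction).** *Let $\mathfrak g,\mathfrak g'$ be independent in direction $1$. Let $\varphi\in\Phi_n^{\mathfrak g}$ and $\varphi'\in\Phi_n^{\mathfrak g'}$ have norm at most $1$. There is an operator $0\le T\le\mathrm{Id}$ on $L^2(\mathbb R)$ which, acting in $x_1$, satisfies*
$$\|\varphi-T\varphi\|\le C\|\varphi-\varphi'\|+2e^{-2n}.$$
*Moreover, $\mathbf 1_{[0,1)}T$ differs negligibly from an operator*
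$$\sum_{i=1}^N\langle\cdot,\psi_i\rangle\,\mathbf 1_{I_i}\mathbf e(\xi_i\,\cdot),\qquad N\le\exp(C\log^{128}n),$$
*with intervals $I_i\subset[0,1)$ and $\|\psi_i\|,|\xi_i|\le e^N$.*

*Proof.* We build a finite forest of operators.

*Step 1: nodes and roots.* Since $\varphi$ is constant on cells of side at least $e^{-Cn}$, we have $\|\varphi(\cdot+y)-\varphi\|^2\le e^{Cn}|y|$. Averaging over $y$ gives $\int_{|\xi|>R}|\widehat\varphi|^2\le e^{Cn}/R$. So there is an integer $v_*\asymp n$ such that the frequency mask $\widehat{\mathsf M}_0$ of $[-e^{v_*},e^{v_*})$, of mesh $e^{v_*}$, satisfies
$$\|\varphi-\widehat{\mathsf M}_0\varphi\|\le e^{-4n}.$$
Set
$$U=2v_*,\qquad B=\lceil C_1\log n\rceil,\qquad\kappa=B^5,\qquad K=\kappa^{25}=B^{125},$$
with $C_1$ large enough for Lemma 2.5.

A *node* is a product $A$ of masks, together with intervals $I,\Lambda$ of lengths $e^{-v_1},e^{v_2}$, where $v_1,v_2$ are integers. We require that the range of $A$ has support in $I$, and spectrum in $\Lambda$, each up to a negligible operator. The node is a *leaf* if $v_2-v_1\le K$.

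The roots are the operators $\mathsf M_Q\widehat{\mathsf M}_0$, where $Q$ runs over the cells of mesh $e^{-\kappa}$ that meet $[-1,\vartheta_1+1]$. They have $(v_1,v_2)=(\kappa-1,v_*+1)$. By (5.1),
$$\sum_{\text{roots}}A^*A\le\mathrm{Id},\qquad\sum_{\text{roots}}\|A\varphi\|^2\ge\|\varphi\|^2-2e^{-4n}.\tag{5.2}$$

Each generation below adds at most two masks, decreases $v_1$ by at most $1$, and increases $v_2$ by at most $1$. During the first $B^3$ generations we therefore have $v_1\ge B^4$ and $v_2\le U$, and all products contain at most $3B^3$ masks. Step 4 shows that there are no further generations.

*Step 2: masking preserves low rank.* For a node $A$ that is not a leaf, put
$$t_2=\Big\lfloor\frac{v_2-v_1}{10B}\Big\rfloor,\qquad t_1=\min\Big\{t_2,\Big\lfloor\frac{v_1}{2B}\Big\rfloor\Big\},\qquad u_1=v_1+t_1,\qquad u_2=v_2-t_2.$$
Let $\lambda_1=e^{-u_1}$ and $\lambda_2=e^{u_2}$. Call a mask *coarse* if it is a space mask of mesh at least $\lambda_1$ or a frequency mask of mesh at least $\lambda_2$. Since $\lambda_1\lambda_2\ge e^{K/2}$, Lemma 5.1 gives the following.

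> (L) Up to negligible operators, a product of at most $3B^3$ coarse masks enlarges supports by at most $\lambda_1$ and spectra by at most $\lambda_2$.

Let $Z$ be any union of $\lambda_1$-cells at distance at least $10\lambda_1$ from all boundary points of the space masks in $A$. Let $Z'$ be any union of $\lambda_2$-cells at distance at least $10\lambda_2$ from all boundary points of the frequency masks in $A$. Put
$$P=\widehat{\mathsf M}_{Z'}\mathsf M_Z,\qquad F=PA\varphi,\qquad F'=PA\varphi'.$$
We claim that for each $u\in[u_1,u_2]$, the functions $F$ and $F'$ differ negligibly from functions of rank at most $e^\kappa$ at $\mathbf h(u)$ and $\mathbf h'(u)$ respectively.

Write $A=A_d\cdots A_1$ as a product of masks. Keep the coarse ones. Replace each other mask by the mask of mesh $\lambda_1$, or $\lambda_2$, formed from the cells contained in its defining set. Call the resulting factors $\widetilde A_i$ and their product $\widetilde A$. Then
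$$P(A-\widetilde A)=\sum_iP\widetilde A_d\cdots\widetilde A_{i+1}(A_i-\widetilde A_i)A_{i-1}\cdots A_1 .$$
The multiplier $A_i-\widetilde A_i$ is supported within $3\lambda_1$, or $3\lambda_2$, of the boundary points of $A_i$. By (L) and the choice of $Z,Z'$, every summand is negligible.

All factors of $P\widetilde A$ are coarse. By (2.1) and Lemma 5.1, the ranks in question are at most $n^{1+18B^3}\le e^\kappa$ after a negligible change. This proves the claim, however many cells are missing from $Z$ and $Z'$.

*Step 3: choice of the masks.* Start with the largest sets $Z,Z'$ allowed in Step 2. Stop as soon as
$$\|F\|\le e^{-4n}\qquad\text{or}\qquad\eta\|F\|\le\|F-F'\|.\tag{5.3}$$
Otherwise, apply Proposition 4.3 to $F/\|F\|$ and $F'/\|F\|$, with $t_i+1$ in place of $t_i$. Its first assumption follows from (L), and its second from Step 2. We obtain a spatial interval of length $\lambda_1$ or a frequency interval of length $\lambda_2$. The corresponding orthogonal projection $\Pi$ satisfies
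$$\|\Pi F\|^2\ge e^{-K}\|F\|^2.$$

Remove from $Z$ all cells within $10\lambda_1$ of its complement, and from $Z'$ all cells within $10\lambda_2$ of its complement. From the appropriate set, also remove all cells within ten mesh widths of the new interval. Let $P_+$ be the new operator.

By (L), both $P_+(\mathrm{Id}-P)$ and $P_+\Pi$ are negligible. Hence $P_+A\varphi$ differs negligibly from $P_+(\mathrm{Id}-\Pi)F$, and
$$\|P_+A\varphi\|\le(1-e^{-K}/3)\|F\|.$$
The procedure therefore reaches (5.3) within $k_*=\lceil12ne^K\rceil$ steps.

*Step 4: children and the size of the forest.* With the final sets $Z,Z'$, define the children of $A$ to be

- $\mathsf M_QA$, for each $\lambda_1$-cell $Q\not\subset Z$, with parameters $(u_1-1,v_2+1)$;
- $\widehat{\mathsf M}_{Q}\mathsf M_ZA$, for each $\lambda_2$-cell $Q\not\subset Z'$, with parameters $(v_1-1,u_2+1)$.

They are nodes by (L). Define the *remainder* $R_A=PA$. Identity (5.1) gives
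$$A^*A=R_A^*R_A+\sum_{A'\text{ child of }A}(A')^*A'.\tag{5.4}$$

Along a branch, $v_2-v_1$ never increases. Each step either multiplies it by at most $1-1/(20B)$, or multiplies $v_1$ by at least $1+1/(4B)$. During $B^3$ generations, the unit decreases of $v_1$ lower $\log v_1$ by at most $1$ in total. Since $\log U\le B$, there are $O(B^2)$ steps of either kind. So every branch ends before generation $B^3$.

Suppose the masks of a node have $k$ boundary points in all. The complements of $Z$ and $Z'$ then consist of at most $k+k_*$ intervals and at most $C(k+k_*)k_*$ cells. A child has at most $3k+2k_*+2$ boundary points. By induction, $k\le e^{2K}$ at every node, and each node has at most $e^{4K}$ children. The forest has $\exp(O(B^{128}))\le e^n$ nodes.

Each interval found in Step 3 meets the corresponding interval of the node, enlarged as in (L). Consequently all removed cells and all node intervals lie within $e^{O(n)}$ of the origin.

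*Step 5: the error.* Let $T=\sum_{\text{leaves}}A^*A$. By (5.4),
$$T+\sum_AR_A^*R_A=\sum_{\text{roots}}A^*A\le\mathrm{Id}.$$
Thus $0\le T\le\mathrm{Id}$. By (5.2) and (5.3),
$$\begin{aligned}\|\varphi-T\varphi\|^2&\le\langle(\mathrm{Id}-T)\varphi,\varphi\rangle\le2e^{-4n}+\sum_A\|R_A\varphi\|^2\\&\le3e^{-4n}+\eta^{-2}\sum_A\|R_A(\varphi-\varphi')\|^2\le3e^{-4n}+\eta^{-2}\|\varphi-\varphi'\|^2 .\end{aligned}$$

*Step 6: the range of $T$.* Let $A$ be a leaf, so that $|I||\Lambda|\le e^K$. Let $\Pi_\Lambda$ be the projection onto the frequencies in $\Lambda$. Let $\chi_I$ be a cutoff built from $\chi$, equal to $1$ on $I$ and supported in the concentric interval of length $3|I|$. Then $A$ differs negligibly from $\chi_I\Pi_\Lambda A$.

For $\|f\|\le1$, demodulate $\chi_I\Pi_\Lambda Af$ by the centre of $\Lambda$ and divide by $|\Lambda|^{1/2}$. The result satisfies Lemma 5.2 with $R=Ce^K$. Therefore $A$ differs negligibly from a sum of at most $e^{2K}$ operators $\langle\cdot,\psi\rangle g$, with $\|\psi\|\le e^{O(n)}$ and $g$ a Gaussian of size $O(n)$.

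Every mask in $A$ is a constant plus a function supported on $O(e^{4K})$ cells. Split this function by the partition $\sum_Qm_Q^2=1$ and apply Lemma 5.2. Up to a uniformly negligible error, the mask is a constant plus at most $e^{5K}$ Gaussians of size $O(n)$.

Now apply the factors of $A^*$ one at a time. Each multiplies the number of terms by at most $e^{5K}+1$, and the bound on their sizes by a constant. Summing over the leaves, $T$ differs negligibly from a sum of
$$N_0=\lceil\exp(CB^{128})\rceil$$
operators $\langle\cdot,\psi\rangle g$, with $\|\psi\|\le e^{O(n)}$ and Gaussians $g$ of size $N_0$.

Finally, Poisson summation gives, uniformly in $z\in\mathbb R$,
$$e^{-\pi z^2}=\mathbf 1_{\{|z|\le N_0/2\}}\frac1{N_0}\sum_{|j|\le N_0^2}e^{-\pi j^2/N_0^2}\,\mathbf e(jz/N_0)+O(e^{-N_0^2/2}).$$
Insert this into each Gaussian and restrict to $[0,1)$. The total error is negligible, and we obtain the required form with $N=O(N_0^3)$. ∎

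### 5.3. The Inverse Theorem

Fix grids $\mathfrak g^0,\dots,\mathfrak g^D$ such that $\mathfrak g^0$ and $\mathfrak g^\nu$ are independent in direction $\nu$, for $\nu=1,\dots,D$. For example, take base $2$ on the unit cube and on the $D$ boxes obtained by stretching one side to $\sqrt2$.

**Theorem 5.4 (Inverse Estimate).** *For every $f\in L^2(\Omega)$ with $\|f\|\le1$ and every $n\ge2$,*
$$E(f,\mathcal W_N)\le C\sum_{\nu=0}^DE(f,\Phi_n^{\mathfrak g^\nu})+e^{-n},\qquad N=\lceil\exp(C\log^{128}n)\rceil .$$

*Proof.* The sets $\Phi_n^{\mathfrak g}$ are nested, so we may assume that $n$ is large. Choose $\varphi_\nu\in\Phi_n^{\mathfrak g^\nu}$ with
$$\|f-\varphi_\nu\|\le E(f,\Phi_n^{\mathfrak g^\nu})+e^{-2n}.$$
Replacing $\varphi_\nu$ by the projection of $f$ onto its span, we may assume $\|\varphi_\nu\|\le1$.

Apply Proposition 5.3 in direction $\nu$ to $\varphi_0$ and $\varphi_\nu$, obtaining $T_\nu$. These contractions act in different variables, so
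$$\|f-\mathbf 1_\Omega T_1\cdots T_D\varphi_0\|\le\|f-\varphi_0\|+\sum_{\nu=1}^D\|\varphi_0-T_\nu\varphi_0\|\le C\sum_{\nu=0}^DE(f,\Phi_n^{\mathfrak g^\nu})+Ce^{-2n}.$$
Replace each $\mathbf 1_{[0,1)}T_\nu$ by its approximation with at most $N_1\le\exp(C\log^{128}n)$ terms. The additional error is negligible. The resulting function is a sum of $N_1^D$ windowed waves, with coefficients and frequencies bounded by $e^{DN_1}$. ∎

**Theorem 5.5 (Grid-Independent Classes).** *We have*
$$\bigcap_{\nu=0}^D\mathcal E(\Phi^{\mathfrak g^\nu})=\bigcap_{\text{all grids }\mathfrak g}\mathcal E(\Phi^{\mathfrak g})=\mathcal E(\mathcal W),$$
*and the same identities hold for $\mathcal Q$.*

*Proof.* Lemma 3.2 places $\mathcal E(\mathcal W)$ in every $\mathcal E(\Phi^{\mathfrak g})$. Conversely, let $f$ lie in the first intersection. All classes are invariant under scalar multiples, so assume $\|f\|\le1$. For small $\varepsilon$ there is $n\ge\log(2/\varepsilon)$ with
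$$\log n\le(\log\log\varepsilon^{-1})^{O(1)}$$
for which the error bound in Theorem 5.4 is at most $\varepsilon$. Then $\log N$ obeys a bound of the same form. The proof for $\mathcal Q$ is identical. ∎

**Corollary 5.6 (Zero-One Law).** *Fix the bases and $f\in L^2(\Omega)$. Consider the set of side lengths $\vartheta\in[1,\infty)^D$ for which $f\in\mathcal E(\Phi^{\mathfrak g})$. It is all of $[1,\infty)^D$ if $f\in\mathcal E(\mathcal W)$, and it has Lebesgue measure zero otherwise. The same holds for $\mathcal Q$.*

*Proof.* Dilations act continuously on $L^2$. So $E(f,\Phi_n^{\mathfrak g})$ is continuous in $\vartheta$, and the set is Borel. Suppose it has positive measure. By Fubini's theorem, it contains a point through which all $D$ coordinate lines meet it in positive measure. Almost every point on the $\nu$-th line satisfies (II). Theorem 5.5 now applies. ∎

**Remark 5.7 (Dependence on the Grid).** One grid is not enough. Take $D=1$ and $\mathfrak g=(b,1)$. Let $w_L$ be the normalized indicator of
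$$\bigcup_{0\le j<b^L}[jb^{-L},\,jb^{-L}+b^{-3L}).$$
It is a TT of rank one in $3L$ digits. At mesh $1/(b^L+1)$ it has $b^L$ orthogonal pieces of equal norm. By (3.1), an error of $1/2$ requires at least $b^L/4$ windowed waves.

For each $k\ge1$, place a rescaled copy of $w_{2^k}$, of norm $e^{-k^2}$, on $[b^{-k},2b^{-k})$. The first $k$ copies need $O(2^kk^2)$ parameters. So the sum lies in every $\mathcal F_q^\alpha(L^2)$ of base $b$, but not in $\mathcal Q(\mathcal W)$. By Theorem 5.5, it has no algebraic rate on any independent grid.

### 5.4. No Polynomial Bound

**Theorem 5.8 (Lower Bound).** *Let $D=1$, let $\mathfrak g=(b,1)$, and let $\mathfrak g'$ be any grid. For every large integer $r$, with $n=r^5$, there is $f$ with $\|f\|=1$ such that*
$$E(f,\Phi_n^{\mathfrak g})\le e^{-r},\qquad E(f,\Phi_n^{\mathfrak g'})\le e^{-r},\qquad E(f,\mathcal W_N)\ge\tfrac12\quad\text{for }N\le\exp(c\log^2n).$$

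*Proof.* Let $k_0=\lfloor\log_5r\rfloor$ and $u_k=5^kr$. Dirichlet's theorem gives $\omega_k\in h_1(u_k)^{-1}\mathbb Z$ and $\omega'_k\in h_1'(u_k)^{-1}\mathbb Z$ with
$$ce^{u_k}\le\omega_k\le e^{3u_k},\qquad|\omega_k-\omega'_k|\le e^{-u_k}.$$
On $[0,1)$, define
$$f(x)=\prod_{k=1}^{k_0}P(\omega_kx),\qquad P(y)=r^{-1/2}\sum_{l=1}^r\mathbf e(ly).$$
This is a sum of $R=r^{k_0}$ waves with coefficients $R^{-1/2}$. Their frequencies are integers at mutual distance at least $e^r$. In particular $\|f\|=1$.

The $k$-th factor does not depend on the digits of depth at most $u_k$. Setting the digits of depth greater than $u_{k+1}$ to zero changes it by $O(r^{3/2}e^{-2u_k})$. The truncated factors depend on disjoint consecutive groups of digits, and each has ranks at most $r$. Their product is a TT with $O(r^2)$ cores and $O(r^4)$ parameters.

On $\mathfrak g'$, use $\omega_k'$ instead, which changes the $k$-th factor by $O(r^{3/2}e^{-u_k})$. Then multiply by the indicator of $[0,1)$ sampled at depth $u_{k_0+1}$, which has ranks at most $3$. In both cases the total error is at most $e^{O(\log^2r)-5r}\le e^{-r}$.

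The product of all differences of the frequencies has $O(R^2r^2)$ prime factors. So the frequencies are distinct modulo some prime $p\le e^{C\log^2r}$. At mesh $1/p$, the unfolding of $f$ is $R^{-1/2}\sum_\xi a_\xi\otimes v_\xi$, where
$$a_\xi=\big(p^{-1/2}\mathbf e(\xi j/p)\big)_{0\le j<p},\qquad v_\xi=p^{1/2}\mathbf 1_{[0,1/p)}\mathbf e(\xi\,\cdot).$$
The $a_\xi$ are orthonormal. The $v_\xi$ are unit vectors whose mutual inner products have modulus at most $pe^{-r}$. Hence every squared singular value is at most $2/R$. By (3.1),
$$E(f,\mathcal W_N)^2\ge1-6N/R .$$
Since $\log R\asymp\log^2n$, the claim follows. ∎

## 6. Concluding Remarks

Up to a quasi-polynomial change of complexity, TT compression either comes from a short expansion in windowed waves or is destroyed by almost every change of the box.

**The role of the base and the local space.** In $L^2$ the local space does not affect the spaces $\mathcal F_q^\alpha$, by Lemma 2.3. The base and the box do, by Remark 5.7. For $D=1$, Theorem 5.5 describes what two multiplicatively independent bases have in common, and shows that this common part belongs to every base.

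**The role of dimension.** Constants depend on $D$. It matters that the grid is changed in one coordinate at a time. The indicator of $\{x_1<x_2\}$ has exponentially convergent TT approximations on the unit square in every base. It is not in $\mathcal E(\mathcal W)$, because its singular values decay only algebraically. We do not know the right dictionary when the base is changed in all coordinates at once.

**Quantitative questions.** The exponent $128$ has not been optimized, and the estimate is an asymptotic one. The best exponent lies between $2$ and $128$. The results concern $L^2$, and they do not determine exact algebraic rates.

## Appendix A. Review of Auxiliary Results

**(A1) Linear forms in logarithms** [18]. Let $\gamma_1,\gamma_2,\gamma_3$ be positive rationals whose numerators and denominators are at most $H_i\ge2$. Let $k_i$ be integers with $|k_i|\le k$, where $k\ge2$. If $\prod_i\gamma_i^{k_i}\ne1$, then
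$$\Big|\prod_i\gamma_i^{k_i}-1\Big|\ge\exp\Big(-C\log k\prod_i\log H_i\Big).$$

**(A2) Balog–Szemerédi–Gowers**, combined with Ruzsa's inequality [23, Chapter 2]. Let $X,Y$ be finite subsets of an abelian group, let $R\ge2$, and let $\mathcal P\subset X\times Y$ have at least $N^2/R$ elements. Suppose that $X$, $Y$ and $\{x+y:(x,y)\in\mathcal P\}$ each have at most $RN$ elements. Then some $X'\subset X$ has $|X'|\ge R^{-C}N$ and $|X'+X'|\le R^CN$.

**(A3) Plünnecke's inequality** [23, Chapter 6]. If $|J+J|\le R|J|$, then the $m$-fold sumset of $J$ has at most $R^m|J|$ elements.

**(A4) Jackson and Bernstein inequalities** [2]. A bounded function $g$ on $\mathbb R$ with bounded $k$-th derivative is uniformly within $C\sigma^{-k}\|g^{(k)}\|_\infty$ of a function with spectrum in $[-\sigma,\sigma]$, with $C$ independent of $k$. A bounded function $g$ with such a spectrum satisfies $\|g^{(k)}\|_\infty\le(2\pi\sigma)^k\|g\|_\infty$.

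**(A5) Gaussian smoothing.** Let $X$ be a bounded random variable and $G$ an independent standard normal. Put
$$V_X(t)=t^{-1}\,\mathbb E\operatorname{Var}(X\mid X+\sqrt t\,G)\in[0,1].$$
This quantity is translation invariant and concave in the law of $X$. So it does not decrease when an independent variable is added to $X$.

Write $\mathcal I$ for Fisher information, $\mathsf I$ for mutual information and $\mathsf H$ for entropy. By [10],
$$V_X(t)=1-t\,\mathcal I(X+\sqrt t\,G),\qquad\int_u^vV_X(e^{2z})\,dz=\mathsf I(X;X+e^uG)-\mathsf I(X;X+e^vG).$$
If $X$ takes finitely many values, the integral over $\mathbb R$ equals $\mathsf H(X)$.

Stam's inequality [22] gives $\mathcal I(Z_1+\dots+Z_k)\le\mathcal I(Z_1)/k$ for independent copies $Z_i$. If $p_t$ is the density of $X+\sqrt t\,G$, then by [19],
$$\frac d{dt}\mathcal I(X+\sqrt t\,G)=-\int\big((\log p_t)''\big)^2p_t .$$

## Appendix B. Proofs

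It remains to prove Lemma 4.1. The use of the central limit theorem at each scale follows Hochman [11]. The separation into low and high entropy regimes follows Varjú [25], and the use of Gaussian smoothing and Fisher information follows Kittle [14].

**Lemma B.1 (Smoothing by Sums).** *For $0<\tau\le1/10$ there are $\lambda_0\ge2$ and an integer $m\le C\log(1/\tau)$ with the following property. Let $S$ be the sum of $m$ independent copies of a bounded variable $X$. If $y=V_X(t)\ge\tau$ and $\lambda\in[\lambda_0,e^2\lambda_0]$, then*
$$V_S(\lambda t)\ge\min\{2y,(1+y)/2\}.$$

*Proof.* By scaling, take $t=1$. We will choose $\lambda_0\asymp\log(1/\tau)$, and $m$ a large constant multiple of $\lambda_0$.

*Case 1: $d:=1-y\le2^{-8}$.* Let $k=\lfloor\lambda/2\rfloor$, so that $2k\le\lambda\le4k$. Let $S_j$ be a sum of $j$ copies of $X$. Stam's inequality gives
$$\mathcal I(S_j+\sqrt j\,G)\le d/j.$$

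For $z\ge2k$, let $p$ be the density of $S_{16k}+\sqrt z\,G$, and put $\varrho=p'/p$. This variable contains two independent summands distributed as $S_k+\sqrt k\,G$. The quotient $p''/p$ is the conditional expectation of the product of their score functions. Hence
$$\int (p'')^2/p\le d^2/k^2.$$
Integration by parts gives $\int\varrho'\varrho^2p=-\frac13\int\varrho^4p$, and so
$$\int (p'')^2/p=\int(\varrho')^2p+\tfrac13\int\varrho^4p .$$
By (A5), the Fisher information therefore decreases in $z$ at rate at most $d^2/k^2$. Integrating from $\lambda$ to $16k$,
$$1-V_{S_{16k}}(\lambda)\le4k\Big(\frac d{16k}+16k\frac{d^2}{k^2}\Big)=\frac d4+64d^2\le\frac d2 .$$
This proves the claim once $m\ge16k$.

*Case 2: $\tau\le y<1-2^{-8}$.* We first consider a sum $\Sigma=\sum_i\epsilon_iw_i$ with independent fair signs and fixed weights. Suppose $w_i^2\le\zeta$, and put $v=\sum_iw_i^2$. For a small absolute constant $\zeta\le1/6$, we claim
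$$V_\Sigma(1)\ge\tfrac13\min\{v,\tfrac16\},\qquad V_\Sigma(1)\ge1-2^{-10}\ \text{ if }v\ge2^{11}.\tag{B.1}$$
Deleting summands cannot increase $V_\Sigma$, so for the first bound we may assume $v\le1/3$. Let $\Sigma'$ be an independent copy and $W=\Sigma-\Sigma'$. Let $\gamma$ be the normal density and $p\le(2\pi)^{-1/2}$ the density of $\Sigma+G$. Then
$$V_\Sigma(1)=\tfrac12\mathbb E\Big[W^2\!\int\frac{\gamma(z-\Sigma)\gamma(z-\Sigma')}{p(z)}dz\Big]\ge2^{-3/2}\mathbb E\big[W^2e^{-W^2/4}\big].$$
Since $\mathbb EW^2=2v$ and $\mathbb EW^4\le12v^2$, this is at least $2^{-3/2}(2v-3v^2)\ge v/3$.

For the second bound, delete summands until $2^{11}\le v\le2^{11}+\zeta$. As $\zeta\to0$, any sequence of such sums converges in law to a normal variable of variance $2^{11}$. For that variable $V(1)>1-2^{-11}$. Moreover,
$$V_\Sigma(1)=\int\big(q_2-q_1^2/q_0\big),\qquad q_j(z)=\mathbb E[\Sigma^j\gamma(z-\Sigma)].$$
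The integrand is nonnegative, and each $q_j(z)$ is continuous under convergence in law. Fatou's lemma completes the proof of (B.1).

Now put $Z=X+G$, and let $X^\dagger$ be a conditionally independent copy of $X$ given $Z$. Set $Y=|X-X^\dagger|/2$, so that $\mathbb EY^2=y/2$. Both $Z-X$ and $Z-X^\dagger$ are standard normal. Hence, for $\Lambda=C\log(1/\tau)$,
$$\mathbb E[Y^2\mathbf 1_{\{Y^2\le\Lambda\}}]\ge y/2-\tau/4\ge y/4.$$
Take $\lambda_0=\Lambda/\zeta$.

Given the unordered pair $\{X,X^\dagger\}$, the variable $X$ equals the midpoint plus $Y$ times a fair sign. Condition in this way on all $m$ summands of $S$, and delete those with $Y_i^2>\Lambda$. By concavity,
$$V_S(\lambda)\ge\mathbb E\,V_\Sigma(1),\qquad w_i=\lambda^{-1/2}Y_i\mathbf 1_{\{Y_i^2\le\Lambda\}}.$$
The random variable $v=\sum_iw_i^2$ has mean $\bar v\ge my/(4\lambda)$ and variance at most $\bar v$.

If $\bar v\ge2^{12}$, Chebyshev's inequality gives $v\ge2^{11}$ with probability at least $1-2^{-10}$. By (B.1),
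$$V_S(\lambda)\ge1-2^{-9}\ge(1+y)/2.$$
Otherwise, Cauchy–Schwarz gives
$$\mathbb E\min\{v,\tfrac16\}\ge\frac{\bar v^2}{\mathbb E(v+6v^2)}\ge c\bar v .$$
Then $V_S(\lambda)\ge cmy/\lambda\ge2y$, provided $m/\lambda_0$ is large enough. ∎

*Proof of Lemma 4.1.* Let $X$ be uniform on $J$, and put $L=\log q$ and $\tau=\rho/10$. Take $m,\lambda_0,S$ from Lemma B.1. Define
$$a(z)=V_X(e^{2z}),\qquad a^*(z)=V_S(e^{2z})\ge a(z).$$
By (A3) and (A5),
$$\int_{\mathbb R}(a^*-a)=\mathsf H(S)-\mathsf H(X)\le\Gamma:=2m\Delta .$$

For $\sigma>0$ and $Q=\lfloor X/\sigma\rfloor$, we have $|\mathsf I(X;X+\sigma G)-\mathsf H(Q)|\le C$. Indeed, given $Q$ the variance of $X$ is at most $\sigma^2$, which bounds the conditional mutual information. Conversely, $Q-\lfloor X/\sigma+G\rfloor$ is an integer variable with bounded second moment, hence bounded entropy.

The regularity and the size of $J$ therefore imply, with $\omega=C\log M$,
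$$\int_u^va\le\rho(v-u)+\omega\quad(0\le u\le v),\qquad\int_0^La\ge\rho L-C\Delta.\tag{B.2}$$

Put $g=(a-\tau)_+/(1-\tau)$, and define $g^*$ from $a^*$ in the same way. Then
$$a-\tau\le g\le a,\qquad g\le g^*,\qquad\int(g^*-g)\le2\Gamma.$$
Let $s_0=\frac12\log\lambda_0$. For $s\in[s_0,s_0+1]$, Lemma B.1 gives
$$g^*(z+s)\ge\min\{2g(z),(1+g(z))/2\}\ge g(z)+\tfrac12g(z)(1-g(z)).$$
Integrating yields $\int g(1-g)\le4\Gamma$.

The same inequality gives $(g(z)-g(z+s))_+\le(g^*-g)(z+s)$. The function $g-g(\cdot+s)$ has integral zero, so its $L^1$ norm is at most $4\Gamma$. Taking differences of two such shifts and iterating,
$$\|g-g(\cdot+t)\|_{L^1}\le8k\Gamma\qquad(0\le t\le k),\qquad k:=\lceil8\omega\rceil.$$
Let a bar denote the average over $[z,z+k]$. The function $y(1-y)$ is $1$-Lipschitz on $[0,1]$, so
$$\int\bar g(1-\bar g)\le12k\Gamma.\tag{B.3}$$

Suppose first that $\rho\le1/2$. By (B.2), $\bar g\le5/8$ on $[0,\infty)$, and
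$$\int_0^\infty\bar g\ge\tfrac9{10}\rho L-C\Delta-k.$$
Thus (B.3) gives $\rho L\le Ck\Gamma$.

Suppose now that $\rho>1/2$. Let $Z=\{z\in[0,L]:\bar a(z)<1/4\}$. Take a maximal $k$-separated subset $z_1,\dots,z_j$ of $Z$, so that $|Z|\le2jk$. Apply (B.2) to the gaps between the intervals $[z_i,z_i+k]$ in $[0,L+k]$. This gives
$$\rho L-C\Delta\le\tfrac14jk+\rho(L+k-jk)+(j+1)\omega .$$
Hence $|Z|\le C(\Delta+k)$. On $[0,L]\setminus Z$ we have $\bar g\ge1/8$, while (B.2) gives
$$\int_0^L(1-\bar g)\ge(1-\rho)L-2k.$$
Thus (B.3) gives $(1-\rho)L\le Ck\Gamma$.

In both cases $\rho(1-\rho)L\le Ck\Gamma\le C\log(2/\rho)\,\Delta\log M$. ∎
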